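\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P_2}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A_{N,w}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Sharp Conditions and Rates for the Convergence of a Particle Method for Diffusive Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the particle method based on non-overlapping balls converges. In one dimension, on an interval or on the line, it converges for all initial data if and only if the total variation of the sequence of weights tends to zero. This holds for every non-negative, convex, superlinear density of internal energy. For the heat equation the necessary and sufficient condition is weaker: the largest weight tends to zero. We also find the worst-case order of the Wasserstein error, and we show that the convergence theorem fails in every dimension larger than one.
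\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with a particle approximation of the equation
\begin{equation}\label{eq:pde}
\rho_t=\nabla\cdot\big[\rho\nabla\big(H'(\rho)+V+W*\rho\big)\big],\qquad \rho(0)=\rho_0\in\PP(\Omega).
\end{equation}
Here $\PP(\Omega)$ is the space of probability measures with finite second moment $M_2$, equipped with the quadratic Wasserstein distance $d_2$. Unless stated otherwise, $\Omega=\R$, or $\Omega=[-\ell,\ell]$ with no-flux boundary conditions. A final time $T>0$ is fixed. Equation \eqref{eq:pde} is the gradient flow of
\[
F=E+\mathcal V,\qquad E(\rho)=\int_\Omega H(\rho)\dd x,\qquad \mathcal V(\rho)=\int_\Omega\big(V+\tfrac12W*\rho\big)\dd\rho,
\]
where $E=+\infty$ on measures that are not absolutely continuous. We write $P(s)=sH'(s)-H(s)$ for the pressure, and use the following hypotheses.
\begin{itemize}
\item[(HE)] $H(s)=s\log s$.
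\item[(H0)] $H\colon[0,\infty)\to[0,\infty)$ is convex, $H(0)=0$, and $H(s)/s\to\infty$ as $s\to\infty$.
\item[(H1)] $H$ satisfies (H0), is smooth on $(0,\infty)$, and $H(2s)\le A(1+H(s))$ for some $A$.
\item[(ND)] $P(s)\le\kappa sP'(s)$ for all $s>0$ and some $\kappa\ge1$.
\item[(P)] $V$ and $W$ are continuous with at most quadratic growth, and $W$ is even. For some $\lambda\ge0$, $V+\frac\lambda2x^2$ is convex on $\Omega$ and $W+\frac\lambda2x^2$ is convex on $[0,\infty)$.
\end{itemize}
The porous medium energies $H(s)=s^m/(m-1)$, $m>1$, satisfy (H1) and (ND). Hypothesis (P) admits the Newtonian and Morse interactions.

The method that we study is due to Carrillo, Patacchini, Sternberg and Wolansky \cite{CPSW} and to Carrillo, Huang, Patacchini and Wolansky \cite{CHPW}. The weight $w_i$ of the $i$th particle is spread over the ball which reaches halfway to its nearest neighbour, and the particles follow the steepest descent of the resulting energy. The main theorem of \cite{CPSW} gives convergence under (HE), or under (H1) and a further hypothesis on $H''$. It requires a bounded interval, equal weights, $V=W=0$, a positive $C^1$ initial density, and initial particles with converging energies and spacings comparable to $1/N$. It gives no rate. The whole line, unequal weights, potentials and higher dimensions are left there as open problems.

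We address all four. In one dimension, Theorem \ref{thm:main} removes the restrictions just listed and identifies the exact condition on the weights. Set $w_0=w_{N+1}=0$ and
\begin{equation}\label{eq:eps}
\bar w=\max_iw_i,\qquad \TV(w)=\sum_{i=0}^N|w_{i+1}-w_i|\ge2\bar w,\qquad
\e(w)=\begin{cases}\bar w&\text{under (HE)},\\ \TV(w)&\text{under (H0)}.\end{cases}
\end{equation}
\emph{The method converges for all initial data if and only if $\e(w)\to0$.} Theorem \ref{thm:rate} bounds the error for pure diffusion, uniformly over all initial measures supported in a given bounded set. The order is $\e(w)^{1/2}$ for the heat equation and under (H1) and (ND), and $\e(w)^{1/3}$ under (H1) alone. Both exponents are optimal. Theorem \ref{thm:dim} shows that the restriction to one dimension is necessary.

Let us describe the related work. Schemes that assign mass to the intervals between particles are studied in \cite{GT,MO}, and on the line with interaction in \cite{DRR}. Their energies are smooth, and do not contain the minimum which is responsible for the phenomena found here. Both \cite{CPSW} and the recent work of McSwiggen and Serfaty \cite{MS}, on identical Riesz particles on the line with well-prepared data, follow the scheme of Sandier and Serfaty \cite{SS}. We use instead Attouch's theorem on convex gradient flows \cite{At}; see \cite{vM} for a related use of convexity in a one-dimensional particle system. For equal weights, the qualitative convergence follows rather directly from Attouch's theorem and a variant of the $\Gamma$-convergence result of \cite{CPSW}. The main new points are therefore the sharp conditions on the weights, the error estimates, and the results in higher dimensions. In higher dimensions the $\Gamma$-limit of nearest-neighbour Riesz energies was found by Hardin, Saff and Vlasiuk \cite{HSV}. Our planar example shows that the gradient flows need not converge to the flow of the $\Gamma$-limit. It uses a conformal image of the triangular lattice, a configuration known in physics as a conformal crystal \cite{RP,SGI}.

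Section \ref{sec:flows} sets up the gradient flows and Section \ref{sec:main} states the results. Section \ref{sec:gamma} relates the weights to the $\Gamma$-convergence of the energy. The error estimates are proved in Section \ref{sec:rate} and the main theorem in Section \ref{sec:conv}. Section \ref{sec:dim} deals with higher dimensions.

\section{The gradient flows}\label{sec:flows}

\subsection{Continuum gradient flow}

We identify $\rho\in\PP(\Omega)$ with the pseudo-inverse $X$ of its distribution function. This is an isometry onto the closed convex set $\K\subset L^2(0,1)$ of non-decreasing functions with values in $\Omega$. The norm and the inner product of $L^2(0,1)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The function $h(u)=uH(1/u)$, with $h(0)=+\infty$, is convex and non-increasing, and
\[
E(X)=\int_0^1h(X'(z))\dd z,
\]
where $X'$ is the almost everywhere derivative. Extended by $+\infty$ outside $\K$, the functional $E$ is convex and lower semi-continuous \cite{AGS}, and its domain is dense in $\K$. On $\K$ we have
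\[
\mathcal V(X)=\int_0^1V(X)\dd z+\iint_{z>z'}W(X(z)-X(z'))\dd z\dd z'.
\]
Hence $\mathcal V+\lambda\|\cdot\|^2$ is convex and continuous on $\K$ under (P).

We recall some facts from \cite[Chapter 3]{Br} and \cite[Section 1.4]{AGS}. Let $\Phi$ be proper and lower semi-continuous on a Hilbert space, with $\Phi+\lambda\|\cdot\|^2$ convex. For each initial datum in the closure of its domain, the inclusion $\dot X\in-\partial\Phi(X)$ has a unique continuous solution which is locally Lipschitz for $t>0$. This solution is the curve of maximal slope of $\Phi$. For almost all $t$ and all $Y$,
\begin{equation}\label{eq:evi}
\langle\dot X,X-Y\rangle\le\Phi(Y)-\Phi(X)+\lambda\|X-Y\|^2,\qquad
-\ddt\Phi(X)=\|\dot X\|^2=|\partial\Phi|(X)^2.
\end{equation}
If $\lambda=0$, the flow is a contraction, and for any minimiser $X_*$ of $\Phi$,
\begin{equation}\label{eq:reg}
\|\dot X(t)\|\le\|X(0)-X_*\|/t.
\end{equation}
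The \emph{continuum solution} of \eqref{eq:pde} is the gradient flow of $F$.

A sequence $\Phi_N$ \emph{Mosco converges} to $\Phi$ if $\liminf\Phi_N(X_N)\ge\Phi(X)$ whenever $X_N\wto X$ weakly, and if every $X$ has a \emph{recovery sequence}, that is, $X_N\to X$ strongly with $\Phi_N(X_N)\to\Phi(X)$.

\begin{thm}[{\cite[Theorems 3.66 and 3.74]{At}, \cite[Proposition 2.7]{Br}}]\label{thm:att}
Let $\Phi_N$ and $\Phi$ be proper, convex and lower semi-continuous.
\begin{itemize}
\item[(a)] Suppose that $(I+\partial\Phi_N)^{-1}f\to(I+\partial\Phi)^{-1}f$ for every $f$, and that for one $f$ the values of $\Phi_N$ at these points converge to the value of $\Phi$ at their limit. Then $\Phi_N$ Mosco converges to $\Phi$.
\item[(b)] Suppose that $\Phi_N$ Mosco converges to $\Phi$, and let $f$ be square integrable in time. If the initial data converge, then the solutions of $\dot X_N+\partial\Phi_N(X_N)\ni f$ converge uniformly on $[0,T]$ to the solution of $\dot X+\partial\Phi(X)\ni f$.
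\item[(c)] Let $\partial^0\Phi$ denote the element of least norm of $\partial\Phi$. If $U$ lies in the closure of the domain of $\Phi$, and $\langle\partial^0\Phi(Z)-\xi,Z-U\rangle\ge0$ for all $Z\in D(\partial\Phi)$, then $\xi\in\partial\Phi(U)$.
\end{itemize}
\end{thm}

\subsection{Particle method and discrete gradient flow}

For each $N\ge2$ we are given positive weights $w=(w_1,\dots,w_N)$ with sum one. In any dimension $d$, to particles $x_1,\dots,x_N\in\Omega$ we associate $\mu_N=\sum_iw_i\delta_{x_i}$, the distances $r_i=\min_{j\ne i}|x_i-x_j|$, and the disjoint open balls $B_i=B(x_i,r_i/2)$. The discrete energies are
\[
E_N(\mu_N)=\sum_{i=1}^N|B_i|\,H\Big(\frac{w_i}{|B_i|}\Big)=\sum_{i=1}^Nw_i\,h\Big(\frac{|B_i|}{w_i}\Big),\qquad F_N=E_N+\mathcal V.
\]

When $d=1$ we have $|B_i|=r_i$. We order the particles, $x_1\le\dots\le x_N$, denote by $\A$ the set of the corresponding measures, and put
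\[
\Delta_j=x_{j+1}-x_j,\qquad z_i=w_1+\dots+w_i,\qquad I_i=(z_{i-1},z_i].
\]
Thus $\A$ is identified with the set $\K_N\subset\K$ of functions that are constant on each $I_i$. Extended by $+\infty$ outside $\K_N$, the functional $E_N$ is lower semi-continuous. It is convex because each $r_i$ is concave, as observed in \cite{CPSW}. The \emph{discrete solution} is the gradient flow of $F_N$, that is, its curve of maximal slope in $\A$, as in \cite{CPSW}. The fictitious boundary particles used there do not alter the energy on $\Omega^N$.

Let $\Pi$ be the orthogonal projection which averages over each $I_i$. It maps $\K$ to $\K_N$, and it converges strongly to the identity if $\bar w\to0$. For $X\in\K$ with $|X|\le R$,
\begin{equation}\label{eq:quant}
\|X-\Pi X\|^2\le\tfrac14\sum_iw_i\big(\operatorname{osc}_{I_i}X\big)^2\le R^2\bar w.
\end{equation}

We also need the equations of motion, in any dimension. Let $H$ satisfy (HE) or (H1), let $V=W=0$, and let $\Omega$ be $\R^d$ or a convex body. The $i$th term of $E_N$ is a non-increasing function of $r_i$, so it is the maximum over $j\ne i$ of smooth functions of $x_i-x_j$. Therefore $E_N$ is locally semi-convex on configurations of distinct particles. Its subdifferential is the sum over $i$ of the convex hulls of the active gradients. With $\sigma_i=(|B_i|/w_i)P(w_i/|B_i|)$, the gradient flow reads
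\begin{equation}\label{eq:ode}
w_i\dot x_i=d\sum_{j\ne i}\big(w_i\sigma_i\theta_{ij}+w_j\sigma_j\theta_{ji}\big)\frac{x_i-x_j}{|x_i-x_j|^2}-n_i.
\end{equation}
Here $(\theta_{ij})_j$ is a probability vector supported on the nearest neighbours of $x_i$, and $n_i$ lies in the outer normal cone of $\Omega$ at $x_i$. If $\nabla\varphi$ is orthogonal to these cones, then
\begin{equation}\label{eq:weak}
\ddt\int\varphi\dd\mu_N=d\sum_{i,j}w_i\sigma_i\theta_{ij}\frac{(x_i-x_j)\cdot(\nabla\varphi(x_i)-\nabla\varphi(x_j))}{r_i^2}.
\end{equation}
By semi-convexity, \eqref{eq:ode} has a unique local solution starting from distinct particles, also when $d\ge2$. It is global because the energy decreases, which rules out collisions. Under (HE) on $\R^d$ one uses here that $M_2(\mu_N)$ grows linearly, by \eqref{eq:weak}.

\begin{rem}
We do not use the formula of \cite[Section 6]{CPSW} for the subgradient of least norm. It is derived one coordinate at a time, whereas the $\theta_{ij}$ couple neighbouring coordinates. For instance, under (HE), four equally weighted and equally spaced particles on $\R$ solve \eqref{eq:ode} with $\theta_{21}=\theta_{34}=1/5$ and velocities proportional to $(-3,-1,1,3)$. A particle with equidistant neighbours can thus move.
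\end{rem}

\section{Main results and strategy}\label{sec:main}

We write $\mu_N$ and $\rho$ for the discrete and continuum solutions starting from $\mu_N^0\in\A$ and $\rho_0\in\PP(\Omega)$, and $X_N$ and $X$ for their pseudo-inverses. Recall $\e(w)$ from \eqref{eq:eps}.

\begin{thm}[Main theorem]\label{thm:main}
Let $\Omega=\R$ or $\Omega=[-\ell,\ell]$, and let $H$ satisfy \textup{(HE)} or \textup{(H0)}.

\textup{(a)} Suppose that $\e(w)\to0$ as $N\to\infty$ and that \textup{(P)} holds. If $d_2(\mu_N^0,\rho_0)\to0$, then
\begin{equation}\label{eq:conv}
\sup_{t\in[0,T]}d_2(\mu_N(t),\rho(t))\to0.
\end{equation}
Moreover there are constants $c_N$, independent of the initial data, such that for every $\delta\in(0,T)$,
\begin{equation}\label{eq:limits}
\begin{gathered}
F_N(\mu_N(t))-c_N\to F(\rho(t))\quad\text{for all }t\in[\delta,T],\\
|\mu_N'|_{d_2}\to|\rho'|_{d_2}\quad\text{and}\quad|\partial F_N|(\mu_N)\to|\partial F|(\rho)\quad\text{in }L^2(\delta,T).
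\end{gathered}
\end{equation}
One can take $c_N=0$ if $\TV(w)\to0$. One can take $\delta=0$ if $\limsup(E_N(\mu_N^0)-c_N)\le E(\rho_0)<\infty$.

\textup{(b)} Conversely, let $V=W=0$. If for every $\rho_0\in\PP(\Omega)$ some choice of $\mu_N^0\in\A$ gives \eqref{eq:conv}, then $\e(w)\to0$.
\end{thm}

Equal weights have $\TV(w)=2/N$, so part (a) contains the main theorem of \cite{CPSW}. The condition $\max_i|w_{i+1}/w_i-1|\to0$ with $\bar w\to0$, suggested in \cite[Section 7.2]{CPSW}, implies $\TV(w)\to0$. It is thus sufficient, although not necessary. With weights proportional to $1,2,1,2,\dots$, the method is convergent for the heat equation and for no $H$ satisfying (H0).

\begin{thm}[Error estimates]\label{thm:rate}
Let $V=W=0$ and $[-R,R]\subset\Omega$, with $R>0$. Put $\gamma=1/2$ if $H$ satisfies \textup{(HE)}, or both \textup{(H1)} and \textup{(ND)}. Put $\gamma=1/3$ if $H$ satisfies only \textup{(H1)}. There is $C=C(H,\Omega,R,T)$ such that, for all weights, all $\mu_N^0\in\A$ and all probability measures $\rho_0$ on $[-R,R]$,
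\begin{equation}\label{eq:rate}
\sup_{t\in[0,T]}d_2(\mu_N(t),\rho(t))\le d_2(\mu_N^0,\rho_0)+C\e(w)^\gamma.
\end{equation}
For equal weights, consider the worst-case error over these data,
\[
e_N=\sup_{\rho_0}\,\inf_{\mu_N^0}\,\sup_{t\in[0,T]}d_2(\mu_N(t),\rho(t)).
\]
Then $e_N\asymp N^{-1/2}$ whenever $\gamma=1/2$. For $\Omega=[-1,1]$ and $R=1$, there is $H$ satisfying \textup{(H1)} such that $e_N\asymp N^{-1/3}$.
\end{thm}

\begin{thm}[Higher dimensions]\label{thm:dim}
Let $d\ge2$ and $V=W=0$. Let $H(s)=s^m/(m-1)$ if $m>1$, and $H(s)=s\log s$ if $m=1$.
\begin{itemize}
\item[(a)] Let $m>1$ and $\Omega=\R^d$. Whatever the weights and the initial particles, discrete solutions with $\sup_NM_2(\mu_N(T))<\infty$ cannot converge narrowly, for all $t\in[0,T]$, to a continuum solution.
\item[(b)] Let $m\ge1$ and $\Omega=[0,1]^d$. There are stationary, equally weighted discrete solutions with bounded energies and $r_i\asymp N^{-1/d}$ which converge to a smooth, positive, non-constant density.
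\item[(c)] Let $m\ge1$ and $d=2$. There are $L>1$ and equally weighted $\mu_N^0$ converging in $d_2$ to
\[
\rho_0=(2\pi\log L)^{-1}|x|^{-2}\chi_{\{1\le|x|\le L\}}
\]
with the following properties. Their energy is asymptotically optimal: $\lim E_N(\mu_N^0)\le\liminf E_N(\nu_N)$ for all equally weighted $\nu_N$ converging to $\rho_0$ in $d_2$. The discrete solutions are stationary if $\Omega=\{|x|\le L\}$, and evolve by dilation if $\Omega=\R^2$. In both cases they converge to a limit which solves $\rho_t=c\Delta\rho^m$ for no $c>0$.
\end{itemize}
In \textup{(b)} and \textup{(c)}, $N$ runs through a sequence tending to infinity.
\end{thm}

The proof of Theorem \ref{thm:main} rests on the equivalence between the convergence of the flows and the Mosco convergence of $E_N-c_N$ to $E$ for some constants $c_N$. Under (H0) we show that the latter holds exactly when $\TV(w)\to0$. Under (HE) we argue in the opposite direction: we prove \eqref{eq:rate} first and deduce the Mosco convergence from it. No bound on the ratios of inter-particle distances is needed.

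\section{Condition on the weights and $\Gamma$-convergence of the discrete energy}\label{sec:gamma}

\subsection{Sufficiency}

We call $Y\in\K$ \emph{regular} if $Y\in C^1([0,1])$ and $Y'>0$ on $[0,1]$.

\begin{lem}\label{lem:dense}
Every $X$ with $E(X)<\infty$ is the limit in $L^2$ of regular functions $Y_k$ with $E(Y_k)\to E(X)$.
\end{lem}

\begin{proof}
By lower semi-continuity, only the upper bound on the energies is needed. Since $E$ is convex, a convex combination with an increasing affine element of $\K$ reduces us to the case $X'\ge c>0$. Let $\chi\in C_c^\infty(0,1)$ be a probability density, and set $Y_\delta(z)=\int X((1-\delta)z+\delta s)\chi(s)\dd s$. Then $Y_\delta$ is regular, with $Y_\delta'\ge(1-\delta)c$. As $\delta\to0$ we have $Y_\delta\to X$ in $L^2$, and $Y_\delta'\to X'$ almost everywhere by the differentiation theorem for measures. The functions $h(Y_\delta')$ are uniformly bounded above, so Fatou's lemma concludes.
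\end{proof}

\begin{lem}\label{lem:upper}
Let $Y$ be regular, and let $u_i$ be the infimum of $Y'$ on $I_{i-1}\cup I_i\cup I_{i+1}$, where $I_0=I_{N+1}=\emptyset$. Then
\[
E_N(\Pi Y)\le\sum_iw_ih(u_i)+\TV(w)\max_i\big(h(u_i/2)-h(u_i)\big).
\]
\end{lem}

\begin{proof}
The $j$th inter-particle distance of $\Pi Y$ is $\int\phi_jY'$, where $\phi_j$ is the hat function with support $[z_{j-1},z_{j+1}]$ and $\phi_j(z_j)=1$. Since $\int\phi_j=(w_j+w_{j+1})/2$, we get
\[
\frac{r_i}{w_i}\ge\Big(1-\frac{\alpha_i}2\Big)u_i,\qquad \alpha_i:=\Big(1-\frac{\min(w_{i-1},w_{i+1})}{w_i}\Big)_+\in[0,1].
\]
As $h$ is convex and non-increasing, $h(r_i/w_i)\le(1-\alpha_i)h(u_i)+\alpha_ih(u_i/2)$. Finally, $\sum_iw_i\alpha_i\le\TV(w)$.
\end{proof}

\begin{lem}\label{lem:mosco}
Let $H$ satisfy \textup{(HE)} or \textup{(H0)}. If $\TV(w)\to0$, then $E_N$ Mosco converges to $E$.
\end{lem}

\begin{proof}
Let $X_N\in\K_N$ converge weakly to $X$, so that $X\in\K$. As in \cite{CPSW}, consider the density $\sum_iw_i\chi_{B_i}/r_i$ on $\R$, whose energy is $E_N(X_N)$. Let $\widehat X_N$ be its pseudo-inverse. Since $\|X_N\|$ is bounded and $\bar w\to0$, a fixed interval $[-C,C]$ contains two particles for all large $N$. Hence $r_i\le|x_i|+C$, and $\|\widehat X_N-X_N\|^2=\frac1{12}\sum_iw_ir_i^2$ is bounded. Also $\Pi(\widehat X_N-X_N)=0$, so $\widehat X_N\wto X$. The weak lower semi-continuity of the energy on the line gives $\liminf E_N(X_N)\ge E(X)$.

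For regular $Y$, Lemma \ref{lem:upper} gives $\limsup E_N(\Pi Y)\le E(Y)$. Lemma \ref{lem:dense} and a diagonal argument then provide a recovery sequence for every $X$.
\end{proof}

\subsection{Necessity}

\begin{lem}\label{lem:nec}
Let $H$ satisfy \textup{(H0)} and let $\bar w\to0$. If $E_N-c_N$ Mosco converges to $E$ for some constants $c_N$, then $\TV(w)\to0$.
\end{lem}

\begin{proof}
For $p>0$ the function $u\mapsto h(u)+pu$ has minimisers in $(0,\infty)$. They tend to zero as $p\to\infty$, and they are unique except for countably many $p$. Fix $p$ with a unique minimiser $a$ such that $[0,a]$ lies in the interior of $\Omega$. Let $X_N$ be a recovery sequence for $X(z)=az$. By monotonicity, it converges locally uniformly in $(0,1)$.

\emph{Step 1: we may assume that the convergence is uniform.} For small $\delta>0$, let $j_0$ satisfy $1-\delta\in I_{j_0}$. Keep $x_1,\dots,x_{j_0}$, and replace $\Delta_j$ by $a(w_j+w_{j+1})$ for $j\ge j_0$. For $i\ge j_0$, the new value of $r_i$ is at least the minimum of the old value and $aw_i$. Since $h\ge0$, the energy increases by at most $h(a)(\delta+\bar w)$. The modified particles lie within $a\delta+o(1)$ of $a$. We do the same at the left end, and let $\delta=\delta_N\to0$ slowly. The new sequence is still a recovery sequence, and it satisfies $x_1\to0$, $x_N\to a$ and $\max_j\Delta_j\to0$.

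\emph{Step 2: $\limsup E_N(X_N)\le h(a)$.} Fix $S>0$, and then $k$ so large that $a+2S/k$ lies in the interior of $\Omega$. Divide $(0,1]$ into $k$ intervals of equal length, and let $J$ be one of them. Define $Y_N$ by keeping $x_1$ fixed and, for each $i$ with $z_i\in J$, adding $Sw_i$ to the inter-particle distances adjacent to $x_i$. For large $N$ we have $Y_N\in\K_N$, and $Y_N\to Y$ with $Y'=a+2S\chi_J$. No $r_i$ has decreased, and the new $r_i$ is at least $Sw_i$ when $z_i\in J$. Thus, with $r_i$ referring to $X_N$,
\[
E_N(Y_N)-E_N(X_N)\le\frac{h(S)}k-\sum_{z_i\in J}w_ih(r_i/w_i)+o(1).
\]
The constants $c_N$ cancel on the left, so Mosco convergence bounds the lower limit of this side from below by $E(Y)-E(X)=(h(a+2S)-h(a))/k$. Summing over $J$ gives
\[
\limsup E_N(X_N)\le h(a)+h(S)-h(a+2S).
\]
Since $h$ has a finite limit at infinity, the claim follows as $S\to\infty$.

\emph{Step 3: conclusion.} We have
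\[
x_N-x_1\ge\sum_{j=1}^{N-1}\max(r_j,r_{j+1})=\sum_{i=1}^Nr_i-\frac{r_1+r_N}2+\frac12\sum_{j=1}^{N-1}|r_{j+1}-r_j|.
\]
Put $\phi(u)=h(u)-h(a)+p(u-a)\ge0$. Steps 1 and 2 yield
\[
\sum_iw_i\phi(r_i/w_i)+\frac p2\sum_j|r_{j+1}-r_j|\le E_N(X_N)-h(a)+p\Big(x_N-x_1-a+\frac{r_1+r_N}2\Big)\le o(1).
\]
The convex function $\phi$ vanishes only at $a$. So for each $\eta>0$ there is $C_\eta$ such that $|u-a|\le\eta+C_\eta\phi(u)$ for all $u>0$. Hence $\sum_i|r_i-aw_i|\to0$. Together with $\sum_j|r_{j+1}-r_j|\to0$ and $\bar w\to0$, this gives $\TV(w)\to0$.
\end{proof}

\section{Error estimates}\label{sec:rate}

In this section $V=W=0$, and we prove Theorem \ref{thm:rate}.

\subsection{The heat equation}

Both flows are contractions, and $\|X_N(0)-\Pi X(0)\|\le\|X_N(0)-X(0)\|$. By \eqref{eq:quant} we may therefore start both from $\Pi X(0)$. So we assume that $\rho_0=\mu_N^0$, with support in $[-R,R]$.

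Under (HE) we have $\sigma_i=1$. The difference quotient in \eqref{eq:weak} differs from $\varphi''(x_i)$ by at most the integral of $|\varphi'''|$ between $x_i$ and $x_j$. Each inter-particle interval is used by at most two particles. Hence, if $\varphi'$ vanishes on $\partial\Omega$,
\[
\Big|\ddt\int\varphi\dd\mu_N-\int\varphi''\dd\mu_N\Big|\le2\bar w\|\varphi'''\|_{L^1(\Omega)}.
\]
Let $G_s$ be the heat kernel, and let $f$ be continuous with at most quadratic growth. If $\Omega$ is bounded, extend $f$ to $\R$ by repeated reflection across the endpoints. Using the test function $G_{t-s}*f$ at time $s$, we obtain
\begin{equation}\label{eq:duh}
\Big|\int f\dd(\mu_N(t)-\rho(t))\Big|\le2\bar w\int_0^t\|(G_s*f)'''\|_{L^1(\Omega)}\dd s.
\end{equation}
We shall use $\|G_s'\|_{L^1}\le s^{-1/2}$ and $\|G_s''\|_{L^1}\le s^{-1}$.

\subsubsection*{Bounded interval}
For probability measures $\mu,\nu$ on $[-b,b]$, take a Kantorovich potential $f$ for the cost $\frac12|x-y|^2$. Its conjugate satisfies $f^c\le-f$, and $x-f'(x)$ is non-decreasing with values in $[-b,b]$. Thus
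\begin{equation}\label{eq:kant}
\tfrac12d_2^2(\mu,\nu)\le\int f\dd(\mu-\nu),\qquad|f'|\le2b,\qquad\TV(f')\le4b.
\end{equation}
Take $b=\ell$. The derivative of the reflected function has variation at most $16\ell$ per period, so \eqref{eq:duh} gives $d_2^2(\mu_N(t),\rho(t))\le C\ell\sqrt t\,\bar w$. This proves \eqref{eq:rate}.

\subsubsection*{Whole line}
We claim that $d_2^2(\mu_N(t),\rho(t))\le C\sqrt t\,(R+\sqrt t)\,\bar w$, with $C$ absolute. Both flows are invariant under parabolic scaling, so we take $t=1$ and omit the time. Let $b=R+1$, and let $\tau$ be the projection of $\R$ onto $[-b,b]$. Then
\[
|X_N-X|\le|\tau(X_N)-\tau(X)|+|X_N\vee b-X\vee b|+|X_N\wedge(-b)-X\wedge(-b)|.
\]
Apply \eqref{eq:kant} to $\tau_\#\mu_N$ and $\tau_\#\rho$, and then \eqref{eq:duh} to $f\circ\tau$. This gives $\|\tau(X_N)-\tau(X)\|^2\le Cb\bar w$. By symmetry, it remains to show that $D=|X_N\vee b-X\vee b|$ satisfies $\|D\|^2\le C\bar w$.

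Put $S(x)=\rho((x,\infty))$ and $S_N(x)=\mu_N((x,\infty))$. We have $G_1(x)\ge\frac12\int_x^\infty G_1$ for $x\ge0$, and therefore
\begin{equation}\label{eq:tail}
S(x+s)\le e^{-s/2}S(x)\qquad\text{for }x\ge R,\ s\ge0.
\end{equation}
Let $f$ rise linearly from $0$ to $1$ over an interval of length $\delta$, and be constant on either side. Then
\[
\|(G_s*f)'''\|_{L^1}\le\min(2\delta^{-1}s^{-1/2},s^{-1})\le\sqrt2\,\delta^{-1/2}s^{-3/4}.
\]
So \eqref{eq:duh} gives, for all $x$ and all $\delta>0$,
\begin{equation}\label{eq:levy}
S(x+\delta)-12\bar w\delta^{-1/2}\le S_N(x)\le S(x-\delta)+12\bar w\delta^{-1/2}.
\end{equation}

Set $y_0=40\bar w$, and first consider $z$ with $y:=1-z\ge y_0$. Choose $\delta=(y_0/y)^{2/3}\le1$, so that $12\bar w\delta^{-1/2}<\delta y/3$. Let $x=X(z)\vee R$. By \eqref{eq:tail} and \eqref{eq:levy},
\[
S_N(x+2\delta)<e^{-\delta/2}y+\delta y/3\le y,
\]
whence $X_N(z)\le x+2\delta$. If $X(z)\ge b$, we also have $S_N(x-2\delta)>e^{\delta/2}y-\delta y/3\ge y$, whence $X_N(z)\ge x-2\delta$. In all cases $D(z)\le2(y_0/y)^{2/3}$. These values of $z$ contribute at most $12y_0$ to $\|D\|^2$.

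For the remaining $z$, put $a=b\vee X(1-y_0)$, or $a=b$ if $y_0\ge1$. By monotonicity and the previous bound, $X\vee b\ge a$ and $X_N\vee b\ge a-2$ there. Hence
\[
D\le2+(X_N-a)_++(X-a)_+
\]
on this set, which has measure at most $y_0$. By \eqref{eq:tail}, $\|(X-a)_+\|^2\le8S(a)\le8y_0$. By \eqref{eq:duh} with $f=(x-a)_+^2$, we get $\|(X_N-a)_+\|^2\le8y_0+4\bar w$. This proves the claim, and \eqref{eq:rate} under (HE).

\subsection{General density of internal energy}

We now assume (H1). The function
\[
g(p)=\inf_{u>0}\big(h(u)+pu\big),\qquad p\ge0,
\]
is non-negative, non-decreasing, concave and continuous. The doubling condition gives $H(s)\le Cs^M$ for $s\ge1$ and some $M\ge2$. It also gives
\begin{equation}\label{eq:doub}
h(u/2)\le C(1+h(u)),\qquad g(p)\le C(1+p^{1-1/M}).
\end{equation}
For the first bound, use doubling if $u\le1$ and monotonicity if $u\ge1$. For the second, take $u=p^{-1/M}$ when $p\ge1$.

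\subsubsection{Preliminaries}
We may assume that $H''>0$. Indeed, the constants below depend on $H$ only through upper bounds for $A$, $H(1)$ and, when (ND) is used, $\kappa$. They are therefore uniform for $H(s)+\eta s^2$, $0<\eta\le1$. As $\eta\to0$ the corresponding continuum energies Mosco converge to $E$, by Lemma \ref{lem:dense}. For fixed $N$ the discrete energies decrease pointwise to $E_N$, and so Mosco converge as well. By Theorem \ref{thm:att}(b), \eqref{eq:rate} passes to the limit.

Consider a smooth positive probability density on $[-\ell,\ell]$ which is constant near each endpoint. The Neumann problem for $\rho_t=P(\rho)_{xx}$ then has a smooth positive solution \cite[Chapter V]{LSU}, which we call a \emph{classical solution}. For its pseudo-inverse $X$ we write
\[
u=X_z=\frac1{\rho(X)},\qquad p=P(\rho(X))=-h'(u),\qquad q=H'(\rho(X))=h(u)+pu=g(p).
\]
Then $\dot X=-p_z$. For $Y\in\K$, convexity and an integration by parts give
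\[
E(Y)-E(X)\ge-\int_0^1p\,(Y'-u)\dd z\ge\langle p_z,Y-X\rangle.
\]
So $X$ is the continuum solution on $[-\ell,\ell]$. The uniform density minimises $E$, and \eqref{eq:reg} gives
\begin{equation}\label{eq:pz}
\|p_z(t)\|\le2\ell/t.
\end{equation}

The next lemma bounds the error by a duality gap, in the spirit of the Brezis--Ekeland principle \cite{BE}. It needs no regularity of the discrete solution.

\begin{lem}\label{lem:gap}
Let $X$ be a classical solution on $[-\ell,\ell]$, and let $X_N$ be a discrete solution on $[-\ell,\ell]$ or on $\R$. For almost all $t$,
\[
\frac12\ddt\|X_N-X\|^2\le C\,\TV(w)\,\Theta(t)+p(t,1)(x_N-\ell)_++p(t,0)(-\ell-x_1)_+,
\]
where $\Theta=1+\max q+\TV(q)+\TV(h(u))$, the maximum and the variations being taken in $z$.
\end{lem}

\begin{proof}
By \eqref{eq:evi},
\[
\langle\dot X_N,X_N-X\rangle=\langle\dot X_N,X_N-\Pi X\rangle\le E_N(\Pi X)-E_N(X_N).
\]
An integration by parts gives
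\[
\langle\dot X,X-X_N\rangle=\int_0^1pu\dd z-\sum_{j=1}^{N-1}p(z_j)\Delta_j+p(1)(x_N-\ell)+p(0)(-\ell-x_1).
\]
Since $pu=q-h(u)$, the sum of the right-hand sides, without the last two terms, is
\[
\big[E_N(\Pi X)-E(X)\big]+\Big[\int_0^1q\dd z-E_N(X_N)-\sum_jp(z_j)\Delta_j\Big].
\]
By Lemma \ref{lem:upper}, \eqref{eq:doub} and $0\le h(u)\le q$, the first bracket is at most
\[
3\bar w\,\TV(h(u))+C\,\TV(w)(1+\max q).
\]
For the second, let $\zeta_i$ be an endpoint of $I_i$ at which $p$ takes the smaller value. Since $\Delta_j\ge(r_j+r_{j+1})/2$ and $h,p\ge0$,
\[
E_N(X_N)+\sum_jp(z_j)\Delta_j\ge\sum_{i=2}^{N-1}w_i\Big(h\Big(\frac{r_i}{w_i}\Big)+p(\zeta_i)\frac{r_i}{w_i}\Big)\ge\sum_{i=2}^{N-1}w_iq(\zeta_i).
\]
The second bracket is thus at most $\bar w\,\TV(q)+2\bar w\max q$. We conclude because $2\bar w\le\TV(w)$.
\end{proof}

\begin{lem}\label{lem:theta}
There is $C=C(H,\ell,T)$ such that the following holds for every classical solution. If \textup{(ND)} holds, then $\int_0^T\Theta\dd t\le C$. If the initial density has at most $n$ intervals of monotonicity, then $\int_0^T\Theta\dd t\le Cn$.
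\end{lem}

\begin{proof}
At each time $\rho$ takes the value $1/(2\ell)$. So \eqref{eq:pz} gives $\max p\le P(1/(2\ell))+2\ell/t$, and by \eqref{eq:doub},
\begin{equation}\label{eq:maxq}
\int_0^T\max q\dd t\le C.
\end{equation}
The number of intervals of monotonicity does not increase in time for a one-dimensional parabolic Neumann problem without zeroth-order term \cite{Ma}. Both $q$ and $h(u)$ are non-decreasing functions of $\rho$, with values in $[0,\max q]$. Hence $\TV(q)+\TV(h(u))\le2n\max q$, and the second assertion follows.

For the first, define $\psi\ge0$ by
\[
\psi''(s)=\frac{H''(s)}{s(1+H'(s))},\qquad\psi(1)=\psi'(1)=0.
\]
For $s\le1$ we have $\psi(s)\le\int_0^1H''\le H'(1)$. For $s\ge1$, an integration by parts gives $\psi'(s)\le\int_1^\infty k^{-2}\log(1+H'(k))\dd k$. This is finite because $H'(k)\le H(2k)/k$ grows polynomially. Thus $\int\psi(\rho_0)\dd x\le C$. Regarding $q$ as a function of $x$, and using $P'(s)=sH''(s)$, we find
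\[
\ddt\int\psi(\rho)\dd x=-\int\frac{q_x^2}{1+q}\dd x.
\]
The Cauchy--Schwarz inequality and \eqref{eq:maxq} now give
\[
\int_0^T\TV(q)\dd t\le\Big(\int\psi(\rho_0)\dd x\Big)^{1/2}\Big(2\ell\int_0^T(1+\max q)\dd t\Big)^{1/2}\le C.
\]
Finally, (ND) says that $(H(s)/s)'=P(s)/s^2\le\kappa H''(s)$. Hence $\TV(h(u))\le\kappa\,\TV(q)$.
\end{proof}

On the line we also need finite speed of propagation, which we obtain by comparison with a travelling wave.

\begin{lem}\label{lem:speed}
If $\Omega=\R$ and $|X(0)|\le R$, then the continuum solution satisfies $|X(t)|\le R+t+g(1)$.
\end{lem}

\begin{proof}
Let $Z(t,z)=R+t+g(1)-g(1-z)$ and $f=(X-Z)_+$. The function $Z(t)$ is non-decreasing and absolutely continuous. For almost all $z$, its derivative $g'(1-z)$ minimises $u\mapsto h(u)+(1-z)u$. By \eqref{eq:evi} with $Y=X\wedge Z$,
\[
\langle\dot X,f\rangle\le\int_{\{X>Z\}}\big(h(Z')-h(X')\big)\dd z\le\int_0^1(1-z)f'\dd z\le\int_0^1f\dd z.
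\]
The last step uses $\int_0^zf'\le f(z)$, which holds because $f$ and the singular part of its derivative are non-negative. Thus $\frac12\ddt\|f\|^2=\langle\dot X-1,f\rangle\le0$, and $f=0$ at all times. The lower bound is symmetric.
\end{proof}

\subsubsection{Proof of \eqref{eq:rate} under \textup{(H1)}}
If $\Omega=\R$, set $\ell=R+T+H(1)+2$. Since $g(1)\le H(1)+1$, Lemma \ref{lem:speed} shows that $\rho(t)$ is supported in $[-\ell+1,\ell-1]$ for $t\le T$. It is therefore also the continuum solution on $[-\ell,\ell]$.

For either choice of $\Omega$, take classical solutions $\rho^k$ on $[-\ell,\ell]$ whose initial data converge to $\rho_0$. By contraction they converge to $\rho$ in $d_2$, uniformly on $[0,T]$. We apply Lemma \ref{lem:gap} to them, with $N$ fixed.

The boundary terms vanish if $\Omega=[-\ell,\ell]$. If $\Omega=\R$, let $m_k(t)$ be the mass of $\rho^k(t)$ in $[\ell-\frac12,\ell]$, which tends to zero uniformly in $t$. At some point of this interval $\rho^k\le2m_k$. By \eqref{eq:pz},
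\[
p^k(t,1)\le P(2m_k)+2\ell\sqrt{m_k}/t.
\]
The same argument applies at the left end. So the boundary terms tend to zero uniformly on $[\delta,T]$, for each $\delta>0$. We integrate over $[\delta,t]$, and let first $k\to\infty$ and then $\delta\to0$. This gives
\begin{equation}\label{eq:final}
d_2^2(\mu_N(t),\rho(t))\le d_2^2(\mu_N^0,\rho_0)+C\,\TV(w)\sup_k\int_0^T\Theta^k\dd s.
\end{equation}
Under (ND), Lemma \ref{lem:theta} gives \eqref{eq:rate} with $\gamma=1/2$.

Without (ND), replace $\rho_0$ by its histogram on $n$ equal subintervals of $[-R,R]$. This moves it by at most $2R/n$ in $d_2$. The approximating data can now be chosen with at most $n+2$ intervals of monotonicity. By \eqref{eq:final}, Lemma \ref{lem:theta} and contraction,
\[
d_2(\mu_N(t),\rho(t))\le d_2(\mu_N^0,\rho_0)+4R/n+C\sqrt{n\,\TV(w)}.
\]
The choice $n=\lceil\TV(w)^{-1/3}\rceil$ gives \eqref{eq:rate} with $\gamma=1/3$.\qed

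\subsection{Optimality}

Let the weights be equal. The upper bounds on $e_N$ follow from \eqref{eq:rate} and \eqref{eq:quant}. For the lower bound $e_N\ge RN^{-1/2}$, let $X(0)$ jump from $-R$ to $R$ at the midpoint of one of the $I_i$. Its distance to $\K_N$ is $RN^{-1/2}$.

\begin{rem}
This obstruction is not confined to $t=0$. For the porous medium equation, the same datum produces two Barenblatt profiles, and the jump persists for a time independent of $N$. For the heat kernel on $\R$ at a fixed positive time, $X'\ge cN/\sqrt{\log N}$ on $I_N$, so the distance to $\K_N$ is at least $c(N\log N)^{-1/2}$.
\end{rem}

For the exponent $1/3$, choose a smooth non-decreasing $P$ which equals $s^2$ near $0$ and near infinity, and equals $1$ on $[1/3,1]$. Then $H(s)=s\int_0^sP(k)k^{-2}\dd k$ satisfies (H1), and $h'=-1$ on $[1,3]$. Let $\Omega=[-1,1]$, $X_*(z)=2z-1$ and $n=\lceil(4N/T)^{1/3}\rceil$. Let $X$ start from $-1$ and have slopes alternately $1$ and $3$ on $2n$ intervals of equal length. Then $E(X)=h(2)=\min E$, so $X$ is a stationary continuum solution. Also $|X-X_*|\le1/(2n)$.

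Suppose that a discrete solution satisfies $\|X_N(t)-X\|\le\eta/n$ on $[0,T]$, where $\eta\le1/2$ is a small absolute constant. Then $\|X_N(0)-\Pi X_*\|\le1/n$. Since $E_N(\Pi X_*)=h(2)$, \eqref{eq:evi} gives
\[
E_N(X_N(T))\le h(2)+\frac1{2Tn^2}.
\]
Put $u_j=N\Delta_j(T)$. Writing $\max(a,b)=\frac12(a+b+|a-b|)$, and using $h\ge0$ for the two end particles, we get
\[
NE_N(X_N(T))\ge\sum_{j=1}^{N-1}h(u_j)+\frac12\sum_{j=1}^{N-2}|h(u_{j+1})-h(u_j)|.
\]
Now $h(u)\ge h(2)+2-u$ and $\sum_ju_j\le2N$. It follows that
\begin{equation}\label{eq:tvsmall}
\sum_j|h(u_{j+1})-h(u_j)|\le2h(2)+4+\frac N{Tn^2}\le2h(2)+4+\frac n4.
\end{equation}

On the other hand, the integral of $|X_N(T)-X|^2$ is at most $2\eta^2n^{-3}$ on at least half of the $n$ periods of $X'$. Take such a period, and suppose that $u_j>3/2$ for all nodes $z_j$ in its first half. Between any two points $z<z'$ of that half, $X_N(T)-X$ then increases by at least $(z'-z)/2-3/(2N)$. For large $N$ the integral is thus at least $cn^{-3}$, which is impossible if $\eta$ is small. So $u_j\le3/2$ at some node of the first half. In the same way, $u_j\ge5/2$ at some node of the second half. Each such period contributes at least $h(3/2)-h(5/2)=1$ to the left side of \eqref{eq:tvsmall}, which is therefore at least $n/2$. This is a contradiction for large $N$. Hence $e_N\ge\eta/n$, and Theorem \ref{thm:rate} is proved.\qed

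\section{Convergence of the gradient flows}\label{sec:conv}

The next lemma is a version of the classical converse to the nonlinear Trotter--Kato theorem in Hilbert spaces; compare \cite[Chapter 4]{Br}. We include the proof because the domains vary with $N$.

\begin{lem}\label{lem:converse}
Suppose that every gradient flow of $E$ is the uniform limit on $[0,T]$ of gradient flows of $E_N$. Then $E_N-c_N$ Mosco converges to $E$ for some constants $c_N$.
\end{lem}

\begin{proof}
Fix $f\in L^2(0,1)$ and put $U_N=(I+\partial E_N)^{-1}f$. Let $Z$ be the flow of $E$ starting from $Z^0\in D(\partial E)$, and let $Z_N\to Z$ be flows of $E_N$. By monotonicity of $\partial E_N$, we have $\langle\dot Z_N+f-U_N,Z_N-U_N\rangle\le0$. Hence
\[
\frac{\|Z_N(t)\|^2-\|Z_N(0)\|^2}2-\langle Z_N(t)-Z_N(0),U_N\rangle+\int_0^t\langle f-U_N,Z_N-U_N\rangle\dd s\le0.
\]
The only term quadratic in $U_N$ is $t\|U_N\|^2$, so $U_N$ is bounded. Take any subsequence along which $U_N\wto U\in\K$ and $\|U_N\|^2\to\|U\|^2+\beta$, with $\beta\ge0$. We pass to the limit, divide by $t$, and let $t\to0$. The right derivative of $Z$ at $0$ is $-\partial^0E(Z^0)$, so
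\[
\langle\partial^0E(Z^0)-(f-U),Z^0-U\rangle\ge\beta\qquad\text{for all }Z^0\in D(\partial E).
\]
Theorem \ref{thm:att}(c) gives $U=(I+\partial E)^{-1}f$. The choice $Z^0=U$ then gives $\beta=0$. So the resolvents converge strongly. Theorem \ref{thm:att}(a) applies with $c_N=E_N(U_N)-E(U)$, computed for $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(b) Convergence to an initial datum without atoms forces $\bar w\to0$. This is the assertion under (HE). Under (H0), apply Lemmas \ref{lem:converse} and \ref{lem:nec}.

(a) We first show that $E_N-c_N$ Mosco converges to $E$. If $\TV(w)\to0$, this is Lemma \ref{lem:mosco}, with $c_N=0$. Otherwise (HE) holds and $\bar w\to0$. By \eqref{eq:rate}, the flow of $E_N$ from $\Pi Z^0$ converges uniformly to the flow of $E$ from $Z^0$ for every bounded $Z^0\in\K$. By contraction and density this extends to all $Z^0\in\K$, and Lemma \ref{lem:converse} applies.

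Since $\mathcal V+\lambda\|\cdot\|^2$ is convex and continuous on $\K$, the convex functionals $\Phi_N=F_N-c_N+\lambda\|\cdot\|^2$ Mosco converge to $F+\lambda\|\cdot\|^2$. The discrete solution satisfies $\dot X_N+\partial\Phi_N(X_N)\ni2\lambda X_N$. Let $Y_N$ solve the same problem with right-hand side $2\lambda X$. Then $Y_N\to X$ uniformly, by Theorem \ref{thm:att}(b). By monotonicity,
\[
\|X_N(t)-Y_N(t)\|\le2\lambda\int_0^t\|X_N-X\|\dd s.
\]
Gronwall's lemma gives \eqref{eq:conv}.

Fix $0<s<t\le T$, and let $Z_N$ be a recovery sequence for $X(t)$. Integrating \eqref{eq:evi} over $(t-s,t)$, and using that the energy decreases, we get
\[
F_N(X_N(t))\le F_N(Z_N)+\Big(\frac1{2s}+\lambda\Big)\sup_{[t-s,t]}\|X_N-Z_N\|^2.
\]
Let $N\to\infty$ and then $s\to0$. As $X$ is Lipschitz near $t$, we obtain $\limsup(F_N(X_N(t))-c_N)\le F(X(t))$. The opposite inequality for the lower limit is part of Mosco convergence, so the energies converge. By \eqref{eq:evi},
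\[
\int_\delta^T\|\dot X_N\|^2\dd t=F_N(X_N(\delta))-F_N(X_N(T))\to\int_\delta^T\|\dot X\|^2\dd t.
\]
Together with \eqref{eq:conv}, this shows that $\dot X_N\to\dot X$ weakly, and then strongly, in $L^2((\delta,T)\times(0,1))$. The metric derivative and the slope both equal the norm of the velocity, so \eqref{eq:limits} follows. Under the last hypothesis in (a) the energies also converge at $t=0$, and the same argument applies with $\delta=0$.
\end{proof}

\section{Failure of the extension to higher dimensions}\label{sec:dim}

We prove Theorem \ref{thm:dim}. There are two obstructions: the balls cannot fill space, and chains of particles can sustain anisotropic stresses.

\subsection{The porous medium equation}

\begin{lem}\label{lem:pack}
For $d\ge2$ there is $\gamma_d>1$ with the following property. For any distinct particles in $\R^d$, there are disjoint sets $D_i\subset B(x_i,r_i)$ with $|D_i|\ge\gamma_d|B_i|$.
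\end{lem}

\begin{proof}
For $0<\eta\le1/3$ let $B_i'=B(x_i,(1+\eta)r_i/2)$. The sets $D_i=B_i\cup\big(B_i'\setminus\bigcup_{j\ne i}B_j'\big)$ are disjoint. Suppose that $B_j'$ meets $B_i'$, and put $a=|x_i-x_j|$. Then
\[
\max(r_i,r_j)\le a<(1+\eta)(r_i+r_j)/2,
\]
which gives $r_j\ge r_i/2$ and $a\le2r_i$. The balls $B(x_j,r_i/4)\subset B_j$ are disjoint and lie in $B(x_i,9r_i/4)$, so there are at most $9^d$ such $j$.

Any $y\in B_i'\cap B_j'$ lies within $(1+\eta)a/2$ of both centres. So the angle between $y-x_i$ and $x_j-x_i$ has cosine at least $(1-\eta)/(1+\eta)$. Since $d\ge2$, we can fix $\eta$ so small that $9^d$ such cones cover at most half of the sphere. Then $D_i$ contains at least half of $B_i'\setminus B_i$, and we take $\gamma_d=(1+(1+\eta)^d)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}(a)]
Suppose that $\mu_N(t)\wto\rho(t)$ for all $t\in[0,T]$, where $\rho$ is a continuum solution. For $t>0$ the measure $\rho(t)$ has a density, so $\bar w\to0$. By \eqref{eq:weak}, $M_2(\mu_N(t))$ increases with $t$, and is thus uniformly bounded.

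Let $\varphi_R(x)=|x|^2/2$ for $|x|\le R$, and $\varphi_R(x)=R|x|-R^2/2$ otherwise. This function is convex, so all the terms in \eqref{eq:weak} are non-negative. Let $\mathcal I$ be the set of indices with $|x_i|<R-1$ and $r_i\le1$. With $D_i$ from Lemma \ref{lem:pack},
\[
\ddt\int\varphi_R\dd\mu_N\ge d\sum_{i\in\mathcal I}w_i^m|B_i|^{1-m}\ge d\,\gamma_d^{m-1}\int\nu_N^m\dd x,\qquad\nu_N:=\sum_{i\in\mathcal I}w_i\frac{\chi_{D_i}}{|D_i|}.
\]
For each $\delta>0$, the number of particles with $|x_i|<R$ and $r_i>\delta$ is bounded independently of $N$, so their mass tends to zero. Hence, for $t>0$, $\nu_N(t)$ converges narrowly to the restriction of $\rho(t)$ to $\{|x|<R-1\}$. We integrate in time and let $N\to\infty$, using the moment bound, Fatou's lemma and the lower semi-continuity of the $L^m$ norm. Letting then $R\to\infty$, we find
\[
M_2(\rho(T))-M_2(\rho(0))\ge2d\,\gamma_d^{m-1}\int_0^T\!\!\int\rho^m\dd x\dd t.
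\]
In particular the last integral is finite, and it is positive. Testing $\rho_t=\Delta\rho^m$ with cut-offs of $|x|^2$ shows that the left side equals $2d\int_0^T\!\int\rho^m$. This contradicts $\gamma_d>1$.
\end{proof}

\subsection{Stationary chains}

\begin{proof}[Proof of Theorem \ref{thm:dim}(b)]
Let $f$ be a smooth, positive, non-constant probability density on $[0,1]$, with pseudo-inverse $Y$. Fix an integer $k>\max f$, put $M=kn$, and place equally weighted particles on
\[
\{0,\tfrac1M,\dots,1\}\times\{\tfrac1n,\dots,1\}^{d-2}\times\{Y(\tfrac1n),\dots,Y(1)\}.
\]
The empirical measures converge to $f(x_d)\dd x$ as $n\to\infty$. Every $r_i$ equals $1/M\asymp N^{-1/d}$, so the energies are bounded. The nearest neighbours lie in the first coordinate direction. In \eqref{eq:ode}, let a particle with first coordinate $i/M$ give weight $i/M$ to its left neighbour and $1-i/M$ to its right neighbour. Each pair of neighbours then has total weight $1+1/M$. The forces cancel, except at the ends of the rows, where the boundary absorbs them. So the configuration is stationary.
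\end{proof}

\subsection{Initial data with optimal energy}

\begin{proof}[Proof of Theorem \ref{thm:dim}(c)]
Fix $L\in(1,2]$ with $\frac43L^{2(m-1)}\log L<1$.

\emph{Step 1: the configuration.} For large $n$ put $\alpha=\pi/n$ and $\omega=\cos\alpha-\sqrt3\sin\alpha$. Let $K$ be the largest integer with $L\omega^K>1$, so that $K\sim\log L/(\sqrt3\alpha)$. In the complex plane, place $N=n(K+1)$ particles at
\[
R_ke^{\mathrm i(2j+k)\alpha},\qquad R_k=L\omega^{K-k},\qquad0\le k\le K,\quad1\le j\le n.
\]
Their empirical measures $\mu_N^0$ converge to $\rho_0$.

We have $1+\omega^2-2\omega\cos\alpha=4\sin^2\alpha$. So a particle of ring $k$ is at distance $2R_k\sin\alpha$ from its two neighbours on that ring and, if $k\ge1$, from the two closest particles of ring $k-1$. The particles of ring $k+1$ are at distance at least $2R_{k+1}\sin\alpha$. Those of the remaining rings are at distance at least $(1-\omega^2)R_k\sim2\sqrt3\alpha R_k$. Hence $r_i=2R_k\sin\alpha$ on ring $k$. With $\tau=2\sqrt3/\pi$, it follows that $N|B_i|\,\tau\rho_0(x_i)\to1$ uniformly in $i$. Therefore
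\[
E_N(\mu_N^0)\to E^*:=\frac1\tau\int H(\tau\rho_0)\dd x.
\]

\emph{Step 2: optimality of the energy.} We use the hexagon argument of L.~Fejes T\'oth \cite{FT}. Suppose that a square $Q$ contains $n_Q$ disjoint discs $B_i$ of an equally weighted configuration. The Voronoi cells $V_i$ of their centres in $Q$ are convex polygons containing the discs. By Euler's formula, their numbers of sides $k_i$ have mean at most six. Moreover $|V_i|\ge|B_i|\frac{k_i}\pi\tan\frac\pi{k_i}$. The function $k\mapsto\log(\frac k\pi\tan\frac\pi k)$ is a power series in $k^{-2}$ with positive coefficients. It is thus convex and decreasing for $k\ge3$, and it equals $\log\tau$ at $k=6$. By Jensen's inequality,
\[
\frac1{n_Q}\sum_{B_i\subset Q}\log|B_i|\le\log\frac{|Q|}{\tau n_Q}.
\]
Since $h\circ\exp$ is convex and decreasing, this gives
\begin{equation}\label{eq:hex}
\frac1N\sum_{B_i\subset Q}h(N|B_i|)\ge\frac{|Q|}\tau H\Big(\frac{\tau n_Q}{N|Q|}\Big).
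\end{equation}

Now let $\nu_N\to\rho_0$ in $d_2$, and tile $[-2,2]^2$ by equal squares $Q$. As in the proof of (a), the particles in a bounded set with $r_i>\delta$ have vanishing mass. So $n_Q/N\to\rho_0(Q)$. The discs contained in none of the squares carry a density $\varrho_N$ of vanishing mass, and they contribute $\int H(\varrho_N)$ to the energy. This is non-negative if $m>1$. If $m=1$, note that $M_2(\varrho_N)$ is bounded, because $r_i\le|x_i|+C$ as in Lemma \ref{lem:mosco}. Hence $\int|x|\varrho_N\to0$. The inequality $\varrho\log\varrho\ge\varrho\log f-f$, with $f=\eta e^{-|x|}$ and $\eta$ arbitrarily small, then gives $\liminf\int H(\varrho_N)\ge0$. We sum \eqref{eq:hex} over $Q$, let $N\to\infty$, and refine the tiling. This gives $\liminf E_N(\nu_N)\ge E^*$.

\emph{Step 3: the motion.} On ring $k$, the coefficients $\sigma_i$ in \eqref{eq:ode} have a common value $s_k$, proportional to $R_k^{-2(m-1)}$. Let each particle of ring $k$ give weight $\theta_k/2$ to each of its two inner neighbours, and weight $(1-\theta_k)/2$ to each of its two neighbours on the ring. Here $\theta_k\in[0,1]$ and $\theta_0=0$. By reflection symmetry, the velocity in \eqref{eq:ode}, without the boundary term, is radial. Call its outward component $v_k$.

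The quantity $x_i\cdot(x_i-x_j)/|x_i-x_j|^2$ equals $1/2$ when $x_j$ is a neighbour on the same ring. It equals $\beta$ for an inner neighbour and $1-\beta$ for an outer one, where
\[
\beta=\frac{1-\omega\cos\alpha}{4\sin^2\alpha}=\frac{1+\sqrt3\cot\alpha}4.
\]
With $a_k=(\beta-1)s_k\theta_k$, equation \eqref{eq:ode} therefore gives
\[
\tfrac12R_kv_k=s_k+a_k-a_{k+1},\qquad a_0=a_{K+1}=0.
\]
We have $K/(\beta-1)\to\frac43\log L$ and $L^{-2(m-1)}s_0\le s_k\le s_0$. By the choice of $L$, for large $n$ any values $a_1,\dots,a_K\in[0,Ks_0]$ correspond to $\theta_k\in[0,1]$.

In the disc, take $a_k=\sum_{j<k}s_j$ for $k\le K$. Then $v_k=0$ for $k<K$. The outer ring lies on the boundary, which absorbs $v_K>0$. So the configuration is stationary.

In $\R^2$, put $\Lambda_N=\sum_js_j/\sum_jR_j^2$ and $a_k=\sum_{j<k}(s_j-\Lambda_NR_j^2)$. The summands decrease with $j$ and add up to zero, so $0\le a_k\le Ks_0$ and $a_{K+1}=0$. This choice gives $v_k=2\Lambda_NR_k$. A dilation of the configuration by a factor $\xi$ multiplies these velocities by $\xi^{1-2m}$. By uniqueness, the discrete solution is
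\[
x_i(t)=(1+4m\Lambda_Nt)^{1/(2m)}x_i(0),\qquad\text{and}\qquad\Lambda_N\to\frac{\tau^{m-1}}{M_2(\rho_0)}\int\rho_0^m\dd x.
\]

In both cases the limit equals $(2\pi\log L)^{-1}|x|^{-2}$ on a fixed or expanding annulus. In the interior of this annulus $\rho_t=0$, whereas $\Delta\rho^m>0$. So the limit solves $\rho_t=c\Delta\rho^m$ for no $c>0$.
\end{proof}

For the heat equation in dimension $d\ge3$, the data in Theorem \ref{thm:dim}(b) have bounded energy and regular spacing, but their energy is not optimal. We do not know whether the analogue of Theorem \ref{thm:dim}(c) holds in those dimensions.

\begin{thebibliography}{99}
\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{At} H.~Attouch, \emph{Variational Convergence for Functions and Operators}, Pitman, 1984.
\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
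\bibitem{BE} H.~Brezis and I.~Ekeland, Un principe variationnel associ\'e \`a certaines \'equations paraboliques, \emph{C. R. Acad. Sci. Paris S\'er. A} 282 (1976), 971--974.
\bibitem{CHPW} J.~A.~Carrillo, Y.~Huang, F.~S.~Patacchini and G.~Wolansky, Numerical study of a particle method for gradient flows, \emph{Kinet. Relat. Models} 10 (2017); arXiv:1512.03029.
\bibitem{CPSW} J.~A.~Carrillo, F.~S.~Patacchini, P.~Sternberg and G.~Wolansky, Convergence of a particle method for diffusive gradient flows in one dimension, \emph{SIAM J. Math. Anal.} 48 (2016); arXiv:1605.08086.
\bibitem{DRR} S.~Daneri, E.~Radici and E.~Runa, Deterministic particle approximation of aggregation-diffusion equations on unbounded domains, \emph{J. Differential Equations} 312 (2022), 474--517.
\bibitem{FT} L.~Fejes T\'oth, \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}, 2nd ed., Springer, 1972.
\bibitem{GT} L.~Gosse and G.~Toscani, Identification of asymptotic decay to self-similarity for one-dimensional filtration equations, \emph{SIAM J. Numer. Anal.} 43 (2006), 2590--2606.
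\bibitem{HSV} D.~P.~Hardin, E.~B.~Saff and O.~Vlasiuk, Asymptotics of $k$-nearest neighbor Riesz energies, arXiv:2201.00474.
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{Ma} H.~Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 29 (1982), 401--441.
\bibitem{MO} D.~Matthes and H.~Osberger, Convergence of a variational Lagrangian scheme for a nonlinear drift diffusion equation, \emph{ESAIM Math. Model. Numer. Anal.} 48 (2014); arXiv:1301.0747.
\bibitem{MS} C.~McSwiggen and S.~Serfaty, Hydrodynamics for hypersingular interactions by $\Gamma$-convergence of gradient flows, arXiv:2610.34136.
\bibitem{vM} P.~van Meurs, Many-particle limits and non-convergence of dislocation wall pile-ups, arXiv:1704.01711.
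\bibitem{RP} F.~Rothen and P.~Piera\'nski, Mechanical equilibrium of conformal crystals, \emph{Phys. Rev. E} 53 (1996), 2828.
\bibitem{SS} E.~Sandier and S.~Serfaty, Gamma-convergence of gradient flows with applications to Ginzburg--Landau, \emph{Comm. Pure Appl. Math.} 57 (2004), 1627--1672.
\bibitem{SGI} V.~Soni, L.~R.~G\'omez and W.~T.~M.~Irvine, Emergent geometry of inhomogeneous planar crystals, \emph{Phys. Rev. X} 8 (2018), 011039.
\end{thebibliography}

\end{document}
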